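\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\R^d}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\n}{\mathsf{n}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Id}{Id}

\title[Optimal rate and pointy kernels in the graph-to-local limit]
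{Optimal rate and pointy kernels in the graph-to-local limit for the nonlocal interaction equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how fast the upwind interaction equation on a graph with edges of length $\eps$ approaches its local limit, and we extend this limit to kernels with a cusp. For semiconvex $C^{1,\alpha}$ kernels the error in the $2$-Wasserstein distance is of order $\eps^{\min\{\alpha,1/2\}}$, and this is optimal. If the cusp is repulsive, every limit of graph solutions solves the local equation, for all times and all initial data. If it is attractive, convergence holds with order $1/2$ until the first Dirac mass forms, and a limit of graph solutions solves the local equation if and only if no force acts on its Dirac masses. Rounding off the cusp at a scale close to $\sqrt\eps$ restores convergence for all times, with order $1/2$ up to a logarithm. The graphs may be finite.
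\end{abstract}

\keywords{interaction equation on graphs, upwind, local limit, convergence rate, pointy potential}
\subjclass[2020]{35R02, 35R06, 35A15, 65M15}

\maketitle
\tableofcontents

\section{Introduction}

We are concerned with the continuum limit of interaction dynamics on graphs whose edges become short. The dynamics was introduced by Esposito, Patacchini, Schlichting and Slep\v{c}ev~\cite{EPSS} with a view to data analysis, where the vertices are sample points and only the mass they carry can move. A graph is described by a base measure $\mu$ on $\Rd$ and an edge weight $\eta$. The evolution of a probability measure $\rho_t$ couples a continuity equation, an upwind flux, and a velocity derived from a symmetric kernel $K$:
\begin{equation}\label{NL2}\tag{$\mathsf{NL^2IE}$}
\begin{gathered}
\partial_t\rho_t+\overline{\operatorname{div}}\,j_t=0,\qquad
j_t=(v_t)_+\,\rho_t\otimes\mu-(v_t)_-\,\mu\otimes\rho_t,\\
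v_t(x,y)=K*\rho_t(x)-K*\rho_t(y).
\end{gathered}
\end{equation}
In other words, mass jumps from $x$ to $y$ at rate $v_t(x,y)_+\eta(x,y)\dd\mu(y)$. This is a Finslerian gradient flow of the energy $\cE(\rho)=\frac12\iint K\dd\rho\dd\rho$.

Esposito, Heinze and Schlichting~\cite{EHS} considered an absolutely continuous $\mu$ and the weights
\begin{equation}\label{etaeps}
\eta^\eps(x,y)=\eps^{-d-2}\,\vartheta\Bigl(\frac{x+y}2,\frac{x-y}\eps\Bigr).
\end{equation}
For Lipschitz kernels of class $C^1$ they proved that, along subsequences $\eps\to0$, solutions of \eqref{NL2} converge to solutions of
\begin{equation}\label{NLIE}\tag{$\mathsf{NLIE}_\T$}
\partial_t\rho_t=\operatorname{div}(\rho_t\,\T\,\nabla K*\rho_t),
\end{equation}
where the tensor $\T$ is determined by $\mu$ and $\vartheta$. Their proof is by compactness, and they propose a quantitative version as a problem for future work. They also note that convergence is not to be expected for attractive pointy kernels, cf.~\cite[Remark~3.18]{EPSS}. Here we address both points for kernels of the form
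\[
K(x,y)=a|x-y|+K_0(x,y),\qquad a\in\R,\quad K_0\in C^1.
\]
The case of~\cite{EHS} is $a=0$.

Let us first describe the mechanisms informally. Jumps of size $\eps$ that occur at rate $1/\eps$ cause fluctuations of size $\sqrt\eps$. In addition, a cluster of diameter at most $\eps$ sits at the bottom of the potential well it creates. If $\nabla K$ has modulus of continuity $\omega$, then mass may have to climb a slope $\omega(\eps)$ to leave the well, and weaker forces do not move the cluster. The graph thus exerts a \emph{friction} on concentrated mass. For an attractive cusp this friction persists as $\eps\to0$, while for a repulsive cusp there is no well. Our results are the following.
\begin{itemize}
\item Theorem~\ref{thm:limit} decides, for every $a$, when a limit of graph solutions solves \eqref{NLIE}. This is always so for $a\le0$. For $a>0$ it is so exactly when the force vanishes on the atoms of the limit. The theorem contains the main result of~\cite{EHS} and applies directly to finite graphs.
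\item Theorem~\ref{thm:rate} bounds the error by $\sqrt\eps+\omega(\eps)$ plus a consistency defect of the graph, and Proposition~\ref{prop:optimal} shows that each of these terms is needed. For an attractive cusp the bound holds on every compact time interval before the first atom appears, with no other hypothesis on the solution.
\item Theorem~\ref{thm:reg} shows that rounding off an attractive cusp removes the friction. The error is then of order $\eps^{1/2}|\log\eps|^{1/4}$ for all times and all data.
\end{itemize}

Some questions remain open for $a>0$. If a solution of \eqref{NLIE} has atoms and all of them stay at rest, we do not prove that the graph solutions converge to it. If an atom moves, we prove that they do not, but we do not identify their limit. Finally, we do not know whether the logarithm in Theorem~\ref{thm:reg} can be removed.

\subsection{Relation to the literature}

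The limit of~\cite{EHS} was extended to several species in~\cite{EHPS}. Hraivoronska, Schlichting and Tse~\cite{HST} proved convergence of the corresponding upwind finite volume scheme on Cartesian grids. Both works assume $C^1$ kernels for this limit and give no rate. Measure solutions of \eqref{NLIE} with $\T=\Id$ and attractive pointy kernels were constructed in~\cite{CDFLS,CJLV}.

The closest quantitative result is due to Delarue, Lagouti\`ere and Vauchelet~\cite{DLV}, who obtain order $1/2$ for attractive pointy kernels and all times. Their scheme evaluates $\nabla K*\rho$ at the vertices and omits the self-interaction, so it has no friction. It differs from the gradient flow \eqref{NL2}, which uses differences of $K*\rho$ along edges, and our results show that the analogous statement for \eqref{NL2} is false, even for some $C^1$ kernels. Order $1/2$ is also known for the vanishing viscosity limit~\cite{LST}.

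We use several existing ideas. The analysis of upwind schemes by random characteristics goes back to~\cite{DL}, and the symmetrised Gronwall argument for semiconvex kernels is that of~\cite{CJLV,DLV}. Weak--strong estimates for singular kernels in transport distances are developed in~\cite{CCH}. We pass to the limit in the singular force by the symmetrisation of~\cite{Sch,CDFLS}, and in the dissipation in the manner of~\cite{SS,EHS}. The covering by cones in Lemma~\ref{lem:noncon} is Stone's~\cite{Stone}. The main new ingredients are the analysis of the dissipation near an atom (Section~\ref{ssec:atom}) and two non-concentration estimates for the local equation (Section~\ref{ssec:noncon}).

\subsection{Structure of the manuscript}
Section~\ref{sec:prelim} contains the assumptions, examples and main results. In Section~\ref{sec:link} we compare the graph drift with the local velocity and establish compactness. Theorem~\ref{thm:limit} is proved in Section~\ref{sec:limit}, and the quantitative statements in Section~\ref{sec:rate}.

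\subsection{Notation}
\begin{itemize}
\item $s_+=\max\{s,0\}$, and $B_r(x)$ is the closed ball, with $B_r=B_r(0)$.
\item $\n(z)=z/|z|$ for $z\ne0$, $\n(0)=0$, and $\n*\rho(x)=\int\n(x-z)\dd\rho(z)$.
\item $K*\rho(x)=\int K(x,z)\dd\rho(z)$, and $\nabla_1$ is the gradient in the first variable.
\item $\cP_2(\Rd)$ is the set of probability measures with finite second moment $m_2$. The Wasserstein distances are $W_1$ and $W_2$, and $\rightharpoonup$ is narrow convergence.
\item A prime marks an independent copy of a random variable, and $\E'$, $\PP'$ integrate over that copy only.
\item We fix $T,L>0$ and $\Lambda\ge1$. Unless stated otherwise, $C,c>0$ depend only on $d,T,L,\Lambda$.
\end{itemize}

\section{Preliminaries on graphs and kernels, and main results}\label{sec:prelim}

\subsection{Graph}
Throughout, $\T\colon\Rd\to\R^{d\times d}$ is continuous and symmetric, with $\Lambda^{-1}\Id\le\T\le\Lambda\Id$. For $\eps\in(0,1]$ let $\mu^\eps$ be a $\sigma$-finite measure with support $V^\eps\subset\Rd$, and let $\eta^\eps\ge0$ be a symmetric Borel weight. The edges at $x\in V^\eps$ are described by the measure $\kappa^\eps_x$ on $\Rd\setminus\{0\}$ given by
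\[
\int f(w)\dd\kappa_x^\eps(w)=\int_{y\ne x}f(y-x)\,\eta^\eps(x,y)\dd\mu^\eps(y).
\]
We set $\kappa^\eps_x=0$ for $x\notin V^\eps$. We always assume
\begin{equation}\label{G1}\tag{\textsf{G1}}
\int|w|^2\Bigl(1+\frac{|w|}\eps\Bigr)\dd\kappa^\eps_x(w)\le\Lambda\qquad\text{for all }x\in V^\eps.
\end{equation}
The \emph{consistency defect} of the graph is
\[
\delta_\eps(x)=\sup_{|p|=1}\Bigl|\int(p\cdot w)_+\,w\dd\kappa_x^\eps(w)-\T(x)p\Bigr|\le2\Lambda,
\qquad \Delta_\eps(R)=\sup_{x\in V^\eps\cap B_R}\delta_\eps(x),
\]
where $R\in(0,\infty]$. In particular,
\begin{equation}\label{quad}
\Bigl|\int(p\cdot w)_+^2\dd\kappa^\eps_x-p\cdot\T(x)p\Bigr|\le\delta_\eps(x)|p|^2 .
\end{equation}
A family of graphs is consistent if
\begin{equation}\label{G2}\tag{\textsf{G2}}
\lim_{\eps\to0}\Delta_\eps(R)=0\qquad\text{for every }R<\infty.
\end{equation}
The last condition says that $\eps$ is the true edge length in every direction. It is needed only to prove failure of convergence. We ask that for every $R<\infty$ there be $c_R\in(0,1]$ such that, for small $\eps$, all $x\in V^\eps\cap B_R$ and all unit vectors $p$,
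\begin{equation}\label{G3}\tag{\textsf{G3}}
\kappa_x^\eps\bigl(\{w: p\cdot w\ge c_R\eps,\ |w|\le\eps/c_R\}\bigr)\ge c_R\,\eps^{-2}.
\end{equation}

\subsection{Examples}\label{ssec:ex}

\emph{The graphs of~\cite{EHS}.} Here $\mu$ has a density $\widetilde\mu$, bounded above and below, with modulus of continuity $\omega_\mu$, and $\eta^\eps$ is given by \eqref{etaeps}. The function $\vartheta(z,\zeta)$ is even in $\zeta$, vanishes for $|\zeta|>C_0$, satisfies $|\zeta|^2\vartheta\le C_0$, and has modulus of continuity $\omega_\vartheta$ in $z$. The tensor $\T(x)=\frac12\widetilde\mu(x)\int\zeta\otimes\zeta\,\vartheta(x,\zeta)\dd\zeta$ is uniformly elliptic. In the variable $\zeta=w/\eps$, the measure $\eps^2\kappa^\eps_x$ has density $\vartheta(x+\eps\zeta/2,\zeta)\widetilde\mu(x+\eps\zeta)$, which gives \eqref{G1}. By evenness,
\[
\widetilde\mu(x)\int(p\cdot\zeta)_+\,\zeta\,\vartheta(x,\zeta)\dd\zeta=\T(x)p .
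\]
Hence $\Delta_\eps(\infty)\lesssim(\omega_\mu+\omega_\vartheta)(C_0\eps)$ for nondecreasing moduli, and \eqref{G2} holds. The slab $\{0<p\cdot\zeta<s\}$ contributes $O(s)$ to the integral in \eqref{quad}, so \eqref{G3} follows from ellipticity. If both moduli are linear, then $\T$ is Lipschitz and $\Delta_\eps(\infty)=O(\eps)$.

\emph{Finite lattices.} Let $\mu^\eps$ give mass $\eps^d$ to each point of $\eps\mathbb Z^d\cap B_{1/\eps}$, and let $\eta^\eps=\eps^{-d-2}\one_{\{|x-y|=\eps\}}$. Then \eqref{G1}--\eqref{G3} hold with $\T=\Id$, and $\Delta_\eps(R)=0$ for $R\le1/\eps-\eps$.

\emph{Random geometric graphs.} Let $\mu^\eps$ be the empirical measure of $n$ independent samples $x_i$ from a bounded Lipschitz density $\widetilde\mu$ that is positive on $B_R$, $R<\infty$. Let $\eta^\eps=\eps^{-d-2}\one_{\{|x-y|\le\eps\}}$ with $n\eps^d\ge\log n$, and let $\T=\frac12\widetilde\mu\int_{B_1}\zeta\otimes\zeta\dd\zeta$ on $B_R$. Given $x_i\in B_R$ and $p$, the integral in $\delta_\eps(x_i)$ is a sum of independent terms bounded by $(n\eps^d)^{-1}$. Its variance is $O((n\eps^d)^{-1})$ and its mean is $\T(x_i)p+O(\eps+1/n)$. The integral in \eqref{G1} is of the same type. We apply Bernstein's inequality and a union bound over $i$ and over a $1/n$-net of directions $p$. With probability at least $1-1/n$, this gives \eqref{G1} and
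\[
\Delta_\eps(R)\lesssim\eps+\sqrt{\frac{\log n}{n\eps^d}},
\]
with constants depending on $d$ and $\widetilde\mu$. Theorems~\ref{thm:rate} and~\ref{thm:reg} thus quantify the joint limit in $n$ and $\eps$. In~\cite{EHS}, finite graphs are reached by a diagonal argument.

\subsection{Interaction kernel}
We always assume
\begin{equation}\label{K1}\tag{\textsf{K1}}
\begin{gathered}
K(x,y)=a|x-y|+K_0(x,y),\qquad |a|\le L,\\
K_0\in C^1(\R^{2d})\text{ is symmetric and }|\nabla K_0|\le L .
\end{gathered}
\end{equation}
For $a=0$ this is the class of~\cite{EHS}, since their condition (\textsf{K3}), applied along a subdivided segment, is a global Lipschitz bound. The class includes every radial kernel $W(|x-y|)$ with $W\in C^1([0,\infty))$ and $W'$ bounded, with $a=W'(0)$. An external potential $P$ is included by adding $P(x)+P(y)$ to $K_0$. For the rates we also assume
\begin{equation}\label{K2}\tag{\textsf{K2}}
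\begin{gathered}
K_0+\tfrac L2|\cdot|^2\text{ is convex on }\R^{2d},\\
|\nabla_1K_0(x,z)-\nabla_1K_0(y,z)|\le\omega(|x-y|),
\end{gathered}
\end{equation}
where $\omega$ is a concave modulus of continuity. Morse potentials satisfy \eqref{K1} and \eqref{K2} with linear $\omega$.

\subsection{The nonlocal and the local equation}
For $\rho\in\cP_2(\Rd)$ put
\[
u_\rho(x,w)=\bigl(K*\rho(x)-K*\rho(x+w)\bigr)_+,\qquad g_\rho=a\,\n*\rho+(\nabla_1K_0)*\rho .
\]
Then $u_\rho\le2L|w|$ and $|g_\rho|\le2L$. The field $g_\rho$ is $\nabla K*\rho$ with the convention of~\cite{CDFLS} that an atom exerts no singular force on itself.

\begin{definition}
Let $(\rho_t)_{t\in[0,T]}$ be a narrowly continuous curve in $\cP_2(\Rd)$. It is a \emph{graph solution} if each $\rho_t$ is concentrated on $V^\eps$ and, for all $\varphi\in C_c^\infty(\Rd)$ and $s\le t$,
\begin{equation}\label{weak}
\int\varphi\dd(\rho_t-\rho_s)=\int_s^t\!\!\iint\bigl(\varphi(x+w)-\varphi(x)\bigr)u_{\rho_r}(x,w)\dd\kappa^\eps_x(w)\dd\rho_r(x)\dd r .
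\end{equation}
It is a \emph{local solution} if $\partial_t\rho_t=\operatorname{div}(\rho_t\T g_{\rho_t})$ in the sense of distributions.
\end{definition}

Identity \eqref{weak} is the weak form of \eqref{NL2}. Our results apply to any given solutions. For the existence of graph solutions see~\cite{EPSS,EHS}; when $\sup_x\int|w|\dd\kappa^\eps_x<\infty$, as on finite graphs, it follows by Picard iteration in total variation.

\subsection{Main results}

\begin{theorem}[Graph-to-local limit]\label{thm:limit}
Assume \eqref{G1}, \eqref{G2} and \eqref{K1}. Let $\rho^\eps$ be graph solutions with $\sup_\eps m_2(\rho^\eps_0)<\infty$. Every sequence $\eps\to0$ has a subsequence along which $\rho^\eps_t$ converges in $W_1$, uniformly on $[0,T]$. Let $\rho$ be such a limit.
\begin{enumerate}
\item[(i)] If $a\le0$, then $\rho$ is a local solution. If $a<0$, then moreover $\rho_t$ has no atoms for a.e.\ $t$.
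\item[(ii)] If $a>0$ and \eqref{G3} holds, then $\rho$ is a local solution if and only if
\begin{equation}\label{rest}
\text{for a.e. }t\in[0,T],\qquad g_{\rho_t}(x)=0\ \text{ at every atom $x$ of }\rho_t .
\end{equation}
The implication ``if'' does not need \eqref{G3}.
\end{enumerate}
\end{theorem}

In the setting of~\cite{EHS}, graph solutions and local solutions are the zeros of the respective De Giorgi functionals, by~\cite[Theorem~3.9]{EPSS} and~\cite[Section~4.2]{EHS}. So the case $a=0$ contains the main theorem of~\cite{EHS}. For $K=-|x-y|$ a Dirac mass is a stationary local solution, and (i) shows that the graph never selects it.

For the next two theorems, let $\rho$ be a local solution and $\rho^\eps$ a graph solution. Let $R=\infty$, or let $R$ be such that $\supp\rho_t\subset B_{R-1}$ for all $t\in[0,T]$. Set
\[
\Xi_\eps=W_2(\rho_0^\eps,\rho_0)+\sqrt\eps+\omega(\eps)+\Delta_\eps(R).
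\]

\begin{theorem}[Rate of convergence]\label{thm:rate}
Assume \eqref{G1}, \eqref{K1}, \eqref{K2}, and let $\T$ be $\Lambda$-Lipschitz. Then
\begin{equation}\label{rate}
\sup_{t\in[0,T]}W_2(\rho^\eps_t,\rho_t)\le C\,\Xi_\eps
\end{equation}
in each of the following cases.
\begin{enumerate}
\item[(a)] $a=0$.
\item[(b)] $a>0$, and $\rho$ extends to a local solution without atoms on $[0,T+\tau]$ for some $\tau\in(0,1]$. Here $C$ also depends on $\tau$.
\item[(c)] $a<0$, $\omega(r)=Lr$, and $M_0<\infty$, where $M_0=\sup_x\int|x-z|^{-1}\dd\rho_0(z)$ if $d\ge2$ and $M_0=\|\rho_0\|_{L^\infty}$ if $d=1$. Here $C$ also depends on $M_0$.
\end{enumerate}
\end{theorem}

On the graphs of~\cite{EHS} with linear moduli and $\rho_0^\eps=\rho_0$, the error for a semiconvex $C^{1,\alpha}$ kernel is therefore $O(\eps^{\min\{\alpha,1/2\}})$. By Proposition~\ref{prop:optimal}, this order is optimal in that class for every $\alpha\in(0,1]$. Semiconvexity cannot simply be dropped: \eqref{rate} implies uniqueness of local solutions, which fails for a potential $P$ equal to $-|x|^{3/2}$ near the origin.

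\begin{remark}[The time interval in (b) is sharp]
Let $d=1$, $\T=1$, $K=|x-y|$, and let $\rho_0$ be uniform on $[-2,-1]\cup[1,2]$. The local solution has a bounded density for $t<1$. For $1\le t<3$ it consists of two atoms at $\pm(3-t)/2$, on which $|g_{\rho_t}|=1/2$. Thus \eqref{rate} holds for every $T<1$. For $T>1$, no sequence of graph solutions as in Theorem~\ref{thm:limit}(ii) converges to $\rho$.
\end{remark}

For $\theta>0$ let $k_\theta(z)=|z|$ if $|z|\ge\theta$, and $k_\theta(z)=(|z|^2+\theta^2)/(2\theta)$ otherwise.

\begin{theorem}[Rounded cusp]\label{thm:reg}
Assume \eqref{G1}, \eqref{K1}, \eqref{K2} and $a>0$, and let $\T$ be $\Lambda$-Lipschitz. Let $\rho$ be any local solution for $K$. Let $\rho^\eps$ be a graph solution for the kernel $a\,k_\theta(x-y)+K_0(x,y)$, where $0<\theta\le1/e$. Then
\[
\sup_{t\in[0,T]}W_2(\rho^\eps_t,\rho_t)\le C\Bigl(\Xi_\eps+\frac\eps\theta+\theta\sqrt{|\log\theta|}\Bigr).
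\]
For small $\eps$ and $\theta=\eps^{1/2}|\log\eps|^{-1/4}$, the last two terms are $O(\eps^{1/2}|\log\eps|^{1/4})$.
\end{theorem}

\section{Linking the graph drift and the local velocity}\label{sec:link}

\subsection{Consistency}
Let $\beta(y,w)=|y+w|-\n(y)\cdot(y+w)\ge0$ and $G_\rho(x,w)=\int\beta(x-z,w)\dd\rho(z)$. Then
\begin{equation}\label{expand}
K*\rho(x+w)-K*\rho(x)=g_\rho(x)\cdot w+a\,G_\rho(x,w)+H_\rho(x,w),
\end{equation}
where $H_\rho$ is the first order Taylor remainder of $K_0*\rho$. We define the drift and two error terms by
\begin{gather*}
b^\eps_\rho(x)=\int w\,u_\rho(x,w)\dd\kappa^\eps_x(w),\qquad
r^\eps_\rho(x)=\int|w|\,|H_\rho(x,w)|\dd\kappa^\eps_x(w),\\
q_\rho^\eps(x)=\int\min\Bigl\{1,\frac{\eps}{|x-z|}\Bigr\}\dd\rho(z).
\end{gather*}
Both $|b^\eps_\rho|$ and $r^\eps_\rho$ are at most $2L\Lambda$.

\begin{lemma}\label{lem:cons}
We have $G_\rho(x,w)\ge\rho(\{x\})|w|$, and on $V^\eps$
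\begin{equation}\label{drift}
|b^\eps_\rho+\T g_\rho|\le2L\delta_\eps+r^\eps_\rho+2|a|\Lambda\,q^\eps_\rho .
\end{equation}
As $\eps\to0$, $r^\eps_\rho(x)\to0$ uniformly for $x$ in bounded sets and $\rho$ in tight sets. If $\nabla_1K_0$ has the modulus $\omega$ of \eqref{K2}, then $r^\eps_\rho\le\Lambda\omega(\eps)$.
\end{lemma}

\begin{proof}
The first claim follows from $\beta(0,w)=|w|$. Next, $\beta(y,w)\le2|w|$, and for $y\neq0$ the inequality $2|y||y+w|\le|y|^2+|y+w|^2$ gives $\beta(y,w)\le|w|^2/(2|y|)$. Hence
\[
G_\rho(x,w)\le2|w|(1+|w|/\eps)\,q^\eps_\rho(x).
\]
By \eqref{expand}, $|u_\rho-(-g_\rho\cdot w)_+|\le|a|G_\rho+|H_\rho|$. Multiplying by $|w|$ and using \eqref{G1} and the definition of $\delta_\eps$, we obtain \eqref{drift}.

Since $|H_\rho|\le2L|w|$, the edges with $|w|>\sqrt\eps$ contribute at most $2L\Lambda\sqrt\eps$ to $r^\eps_\rho$. For the other edges, $|H_\rho|/|w|\to0$ with the stated uniformity, because $\nabla_1K_0$ is bounded and locally uniformly continuous. Finally, concavity gives $|H_\rho|\le|w|\omega(|w|)\le|w|(1+|w|/\eps)\omega(\eps)$.
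\end{proof}

\subsection{Characteristics and energy identities}
We use two superposition principles.

The first is~\cite[Theorem~8.2.1]{AGS}. A narrowly continuous curve of probability measures that solves $\partial_t\rho_t+\operatorname{div}(\rho_tv_t)=0$, with $v$ bounded and Borel, consists of the laws of a process $Y_t$ with Lipschitz paths and $\dot Y_t=v_t(Y_t)$ a.e.

The second is a special case of the main theorem of~\cite{RXZ}. Let $b_t(x)$ be bounded and Borel, let $\lambda_{t,x}$ be a Borel family of measures on $\Rd\setminus\{0\}$ with $\sup_{t,x}\int|w|^2\dd\lambda_{t,x}<\infty$, and put
\[
\mathcal L_t\varphi(x)=b_t(x)\cdot\nabla\varphi(x)+\int\bigl(\varphi(x+w)-\varphi(x)-w\cdot\nabla\varphi(x)\bigr)\dd\lambda_{t,x}(w).
\]
A narrowly continuous curve of probability measures that solves $\partial_t\rho_t=\mathcal L_t^*\rho_t$ against $C_c^2$ test functions consists of the laws of a c\`adl\`ag solution $X_t$ of the martingale problem for $\mathcal L_t$.

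\begin{lemma}\label{lem:graph}
A graph solution satisfies $W_1(\rho^\eps_t,\rho^\eps_s)\le2L\Lambda|t-s|$ and
\begin{equation}\label{EDE}
\cE(\rho_0^\eps)-\cE(\rho^\eps_T)=\int_0^T\!\!\iint u_{\rho^\eps_t}^2\dd\kappa^\eps_x\dd\rho^\eps_t\dd t .
\end{equation}
Moreover, $\rho^\eps_t$ is the law of a process
\begin{equation}\label{X}
X_t=X_0+\int_0^tb^\eps_{\rho^\eps_s}(X_s)\dd s+\mathsf M_t,\qquad \E|\mathsf M_t|^2\le2L\Lambda\eps t,
\end{equation}
where $\mathsf M$ is a martingale.
\end{lemma}

\begin{proof}
Since $u_\rho\le2L|w|$, dominated convergence extends \eqref{weak} to all Lipschitz $\varphi$. This gives the bound on $W_1$. Next,
\[
\cE(\rho^\eps_t)-\cE(\rho^\eps_s)=\int\tfrac12K*(\rho^\eps_s+\rho^\eps_t)\dd(\rho^\eps_t-\rho^\eps_s).
\]
We apply \eqref{weak} to the right-hand side, sum over a partition of $[0,T]$, and let the mesh size tend to zero. The integrands are bounded by $4L^2|w|^2$ and converge to $-u^2$, because $t\mapsto K*\rho^\eps_t$ is continuous in the uniform norm. This proves \eqref{EDE}.

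Finally, we apply the second superposition principle with $b_t=b^\eps_{\rho^\eps_t}$ and $\lambda_{t,x}=u_{\rho^\eps_t}(x,\cdot)\kappa^\eps_x$. The process has drift $b_t$, and the predictable quadratic variation of its martingale part grows at rate $\int|w|^2\dd\lambda_{t,X_t}\le2L\Lambda\eps$.
\end{proof}

\begin{lemma}[Chain rule]\label{lem:chain}
Let $\rho$ be a narrowly continuous curve in $\cP_2(\Rd)$ that solves the continuity equation with a bounded Borel velocity $v$. Then
\[
\cE(\rho_T)-\cE(\rho_0)=\int_0^T\!\!\int g_{\rho_t}\cdot v_t\dd\rho_t\dd t .
\]
\end{lemma}

\begin{proof}
We have $\cE(\rho_t)=\frac12\E K(Y_t,Y'_t)$. The Lipschitz function $t\mapsto|Y_t-Y_t'|$ has derivative zero a.e.\ on its zero set, so its derivative is $\n(Y_t-Y'_t)\cdot(\dot Y_t-\dot Y'_t)$ a.e. By symmetry, $\frac{\mathrm d}{\mathrm dt}\cE(\rho_t)=\E[g_{\rho_t}(Y_t)\cdot\dot Y_t]$.
\end{proof}

\subsection{Compactness}
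We abbreviate $u^\eps,b^\eps,g^\eps$ for the quantities evaluated at $\rho^\eps_t$, and $g=g_{\rho_t}$. We write $\av{f}_\eps=\int_0^T\!\int f\dd\rho^\eps_t\dd t$ and $\av f=\int_0^T\!\int f\dd\rho_t\dd t$. A \emph{test field} is an element of $C_c([0,T]\times\Rd;\Rd)$.

\begin{proposition}\label{prop:comp}
Under the assumptions of Theorem~\ref{thm:limit}, every sequence $\eps\to0$ has a subsequence along which $\sup_tW_1(\rho^\eps_t,\rho_t)\to0$. The limit is a curve in $\cP_2(\Rd)$ that solves the continuity equation with a bounded velocity $v$, and for every test field $p$
\begin{gather}
\av{p\cdot b^\eps}_\eps\to\av{p\cdot v},\qquad \av{p\cdot g^\eps}_\eps\to\av{p\cdot g},\qquad
\Bigl\langle\int(u^\eps)^2\dd\kappa^\eps_x\Bigr\rangle_\eps\to-\av{g\cdot v},\label{limits}\\
|v_t(x)+\T(x) g_{\rho_t}(x)|\le2|a|\Lambda\,\rho_t(\{x\})\qquad\text{for }\rho_t\dd t\text{-a.e. }(t,x).\label{offatoms}
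\end{gather}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:graph} the curves are equi-Lipschitz in $W_1$ and have uniformly bounded second moments, so the Arzel\`a--Ascoli theorem applies. Since $b^\eps$ is bounded, a subsequence of $b^\eps\rho^\eps_t\dd t$ converges weakly-$*$ to $v\rho_t\dd t$ with $v$ bounded. For $\varphi\in C_c^\infty(\Rd)$, the inner integral in \eqref{weak} equals $\nabla\varphi\cdot b^\eps+O(\eps)$. This gives the continuity equation.

For $\xi\in C_c(\Rd;\Rd)$ and any probability measure $\sigma$,
\[
\int\xi\cdot(\n*\sigma)\dd\sigma=\frac12\iint\bigl(\xi(x)-\xi(z)\bigr)\cdot\n(x-z)\dd\sigma(x)\dd\sigma(z).
\]
The integrand is bounded and continuous, and the second limit in \eqref{limits} follows. The third follows from \eqref{EDE}, the $W_1$-continuity of $\cE$, and Lemma~\ref{lem:chain}.

By tightness, \eqref{G2} and Lemma~\ref{lem:cons},
\begin{equation}\label{small}
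\av{\delta_\eps+r^\eps_{\rho^\eps_t}}_\eps\to0 .
\end{equation}
For $\eps\le\eps_0$ we have $q^\eps\le q^{\eps_0}$, and $q^{\eps_0}$ has a bounded continuous kernel. So \eqref{drift} yields
\[
|\av{p\cdot(v+\T g)}|\le2|a|\Lambda\av{|p|\,q^{\eps_0}_{\rho_t}} .
\]
As $\eps_0\to0$, $q^{\eps_0}_{\rho_t}(x)$ decreases to $\rho_t(\{x\})$, which proves \eqref{offatoms}.
\end{proof}

\section{Graph-to-local limit for pointy kernels}\label{sec:limit}

By \eqref{offatoms}, the limit can violate the local equation only at its atoms. We now study the dissipation there.

\subsection{Dissipation near an atom}\label{ssec:atom}
The first lemma says that a cluster that converges to an atom either contains atoms itself or is subject to a non-constant force.

\begin{lemma}\label{lem:atom}
Let $\sigma_n\rightharpoonup\sigma$ be probability measures with $\sigma(\{x_0\})=m>0$. There are radii $\ell_n\to0$ such that the restrictions $\nu_n$ of $\sigma_n$ to $B_{\ell_n}(x_0)$ satisfy $\nu_n(\Rd)\to m$ and $\int g_{\sigma_n}\dd\nu_n\to m\,g_\sigma(x_0)$. Moreover, for every $p\in\Rd$,
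\begin{equation}\label{cubic}
\liminf_{n\to\infty}\int\Bigl(|g_{\sigma_n}(x)+p|^2+a^2\sigma_n(\{x\})^2\Bigr)\dd\nu_n(x)\ge\frac{a^2m^3}3 .
\end{equation}
\end{lemma}

\begin{proof}
If $\ell_n\to0$ slowly enough, then $\nu_n(\Rd)\to m$. Then $\sigma_n-\nu_n\rightharpoonup\sigma-m\delta_{x_0}$, and this measure has no atom at $x_0$. As $\n$ is bounded and is continuous away from $0$, we get $\n*(\sigma_n-\nu_n)(x_n)\to\n*\sigma(x_0)$ whenever $x_n\to x_0$. Hence
\[
g_{\sigma_n}=a\,\n*\nu_n+g_\sigma(x_0)+o(1)\qquad\text{uniformly on }B_{\ell_n}(x_0).
\]
Since $\n$ is odd, $\int\n*\nu_n\dd\nu_n=0$. This gives the limit of $\int g_{\sigma_n}\dd\nu_n$, and it shows that
\[
\int|g_{\sigma_n}+p|^2\dd\nu_n\ge a^2\int|\n*\nu_n|^2\dd\nu_n-o(1).
\]
By symmetry, $3\int|\n*\nu_n|^2\dd\nu_n$ is the integral with respect to $\nu_n^{\otimes3}$ of
\[
\n(x-y)\cdot\n(x-z)+\n(y-x)\cdot\n(y-z)+\n(z-x)\cdot\n(z-y).
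\]
For distinct points this is the sum of the cosines of the angles of a possibly degenerate triangle, which is at least $1$. It equals $1$ if exactly two of the points coincide, and $0$ if all three do. Therefore
\[
3\int|\n*\nu_n|^2\dd\nu_n\ge\nu_n(\Rd)^3-\int\sigma_n(\{x\})^2\dd\nu_n(x),
\]
and \eqref{cubic} follows.
\end{proof}

The next result is the friction described in the introduction: the graph cannot translate an attractive cluster at the optimal cost.

\begin{proposition}\label{prop:friction}
Assume $a>0$ and \eqref{G1}--\eqref{G3}. In the setting of Lemma~\ref{lem:atom}, let $\sigma_n\in\cP_2(\Rd)$ be concentrated on $V^{\eps_n}$, where $\eps_n\to0$. If $p\coloneqq-g_\sigma(x_0)\ne0$, then
\[
\liminf_{n\to\infty}I_n>0,\qquad\text{where}\quad I_n=\iint|u_{\sigma_n}(x,w)-(p\cdot w)_+|^2\dd\kappa_x^{\eps_n}(w)\dd\nu_n(x).
\]
\end{proposition}

\begin{proof}
Suppose that $I_n\to0$ along a subsequence. We write $\eps=\eps_n$ and use the index $n$ for quantities evaluated at $\sigma_n$.

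\emph{Step 1: the cusp term vanishes.} Let $E_n=(g_n+p)\cdot w+aG_n+H_n$. By \eqref{expand}, $u_n=(p\cdot w-E_n)_+$ and $|E_n|\le4L|w|$. If $p\cdot w>0$, then $|u_n-p\cdot w|\ge\min\{|E_n|,p\cdot w\}$. Consequently
\[
(p\cdot w)_+|E_n|\le4L|w|\,|u_n-(p\cdot w)_+|,
\]
and the Cauchy--Schwarz inequality gives $\iint(p\cdot w)_+E_n\dd\kappa^\eps_x\dd\nu_n\to0$. In this integral, the contribution of $H_n$ tends to zero by Lemma~\ref{lem:cons}. By \eqref{G2}, that of $(g_n+p)\cdot w$ is $\int(g_n+p)\cdot\T(x_0)p\dd\nu_n+o(1)$, which tends to zero by Lemma~\ref{lem:atom}. Thus
\begin{equation}\label{Gsmall}
\iint(p\cdot w)_+G_n(x,w)\dd\kappa_x^\eps\dd\nu_n\to0 .
\end{equation}

\emph{Step 2: no mass concentrates at scale $\eps$.} Let $c_*=c_R$ be as in \eqref{G3}, with $R=|x_0|+1$. Take $y$ with $|y|\le c_*\eps/2$ and $y\cdot p\le0$, and $w$ with $\n(p)\cdot w\ge c_*\eps$ and $|w|\le\eps/c_*$. Split $\xi=y+w$ into its components $\xi_\parallel,\xi_\perp$ along and orthogonal to $p$. Then $\n(p)\cdot\xi\ge c_*\eps/2$ and $|\xi|\le2\eps/c_*$. Since $y\cdot p\le0$, we also have $\n(y)\cdot\xi\le|\xi_\perp|$. Hence
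\[
\beta(y,w)\ge|\xi|-|\xi_\perp|\ge\frac{|\xi_\parallel|^2}{2|\xi|}\ge\frac{c_*^3\,\eps}{16}.
\]
By symmetry, the pairs with $(x-z)\cdot p\le0$ carry at least half of the $\nu_n\otimes\nu_n$-mass of $\{|x-z|\le c_*\eps/2\}$. Since $\beta\ge0$, \eqref{G3} shows that the integral in \eqref{Gsmall} is at least
\[
\frac{|p|\,c_*^5}{32}\,\nu_n\otimes\nu_n\bigl(|x-z|\le c_*\eps/2\bigr)\ge\frac{|p|\,c_*^5}{32}\sup_x\nu_n\bigl(B_{c_*\eps/4}(x)\bigr)^2 .
\]
By covering, $\sup_x\nu_n(B_{k\eps}(x))\to0$ for every fixed $k$. Also $(\sigma_n-\nu_n)(B_{\ell_n+k\eps}(x_0))\to0$, because the limit of $\sigma_n-\nu_n$ has no atom at $x_0$. As $q_n^\eps(x)\le\sigma_n(B_{k\eps}(x))+1/k$, we conclude that $q^\eps_n\to0$ uniformly on $B_{\ell_n}(x_0)$.

\emph{Step 3: contradiction.} By Step 2 and \eqref{drift}, both $\sigma_n(\{x\})$ and $b_n^\eps+\T g_n$ tend to zero uniformly on $V^\eps\cap B_{\ell_n}(x_0)$. On the other hand, $I_n\to0$ and \eqref{G2} give $\int|b^\eps_n-\T p|^2\dd\nu_n\to0$. Hence $\int|g_n+p|^2\dd\nu_n\to0$, contradicting \eqref{cubic}.
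\end{proof}

\subsection{Identification of the limit}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
We work along a subsequence as in Proposition~\ref{prop:comp}. For $a=0$ the claim is \eqref{offatoms}. For a test field $p$ let
\[
F^\eps_t(p)=\iint|u^\eps-(p(t,x)\cdot w)_+|^2\dd\kappa^\eps_x\dd\rho^\eps_t .
\]
We expand the square and use $u^\eps(p\cdot w)_+\ge u^\eps\,p\cdot w$ together with \eqref{quad}, \eqref{limits} and \eqref{small}. This gives
\begin{equation}\label{J}
\limsup_{\eps\to0}\int_0^TF^\eps_t(p)\dd t\le J(p)\coloneqq\av{-g\cdot v-2p\cdot v+p\cdot\T p}.
\end{equation}
The functional $J$ is continuous on $L^2(\rho_t\dd t)$, where test fields are dense. Therefore
\begin{equation}\label{ball}
J(\T^{-1}v)=\av{-g\cdot v-v\cdot\T^{-1}v}\ge0 .
\end{equation}
We fix test fields $p_k\to-g$ in $L^2(\rho_t\dd t)$.

\emph{Step 1: $a<0$.} Let $s^\eps(t,x)=\rho_t^\eps(\{x\})$. By \eqref{expand} and Lemma~\ref{lem:cons},
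\[
u^\eps\ge\bigl(-g^\eps\cdot w+|a|s^\eps|w|\bigr)_+-|H_{\rho^\eps_t}| .
\]
The square of the first term on the right is at least $(-g^\eps\cdot w)_+^2+a^2(s^\eps)^2|w|^2\one_{\{g^\eps\cdot w\le0\}}$. By \eqref{quad}, the integral of $|w|^2$ with respect to $\kappa^\eps_x$ over any closed half-space through $0$ is at least $\Lambda^{-1}-\delta_\eps(x)$. Hence
\[
\int(u^\eps)^2\dd\kappa^\eps_x\ge g^\eps\cdot\T g^\eps+\Lambda^{-1}a^2(s^\eps)^2-C\bigl(\delta_\eps+r^\eps_{\rho^\eps_t}\bigr).
\]
We add $2p\cdot\T g^\eps+p\cdot\T p$ to both sides and use \eqref{limits} and \eqref{small} to find
\begin{equation}\label{Jt}
\Lambda^{-1}\limsup_{\eps\to0}\av{|g^\eps+p|^2+a^2(s^\eps)^2}_\eps\le\widetilde J(p)\coloneqq\av{-g\cdot v+2p\cdot\T g+p\cdot\T p}.
\end{equation}
By density, $\widetilde J(-g)\ge0$. Adding \eqref{ball} gives
\[
0\le J(\T^{-1}v)+\widetilde J(-g)=-\av{(v+\T g)\cdot\T^{-1}(v+\T g)} .
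\]
So $v=-\T g$, and $\rho$ is a local solution. It also follows that $\widetilde J(p_k)\to0$. By \eqref{Jt} and Fatou's lemma, along a subsequence in $k$ and for a.e.\ $t$,
\[
\lim_{k\to\infty}\liminf_{\eps\to0}\int\bigl(|g^\eps+p_k|^2+a^2(s^\eps)^2\bigr)\dd\rho^\eps_t=0 .
\]
If $\rho_t$ had an atom of mass $m$, then \eqref{cubic} and the continuity of $p_k$ would bound each inner limit below by $a^2m^3/3$. This proves (i).

\emph{Step 2: $a>0$, sufficiency of \eqref{rest}.} Away from the atoms we have $v=-\T g$ by \eqref{offatoms}, so the integrand in \eqref{ball} vanishes there. On the atoms it equals $-v\cdot\T^{-1}v$ by \eqref{rest}. Thus \eqref{ball} forces $v=0=-\T g$ on the atoms.

\emph{Step 3: $a>0$, necessity of \eqref{rest}.} Let $\rho$ be a local solution. Lemma~\ref{lem:chain} applies with both velocities $v$ and $-\T g$, so $\av{g\cdot v}=-\av{g\cdot\T g}$. This means $J(-g)=0$, and hence $J(p_k)\to0$. By \eqref{J} and Fatou's lemma, along a subsequence in $k$ and for a.e.\ $t$,
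\[
\liminf_{\eps\to0}F^\eps_t(p_k)\to0\qquad\text{and}\qquad p_k(t,\cdot)\to-g_{\rho_t}\ \text{ in }L^2(\rho_t).
\]
Fix such a $t$ and an atom $x_0$ of $\rho_t$. Put $p=-g_{\rho_t}(x_0)$, so that $p_k(t,x_0)\to p$. With $\sigma_n=\rho^{\eps_n}_t$, the integrals $I_n$ of Proposition~\ref{prop:friction} satisfy, for every $k$,
\[
\liminf_{n\to\infty}I_n\le2\liminf_{\eps\to0}F^\eps_t(p_k)+2\Lambda|p_k(t,x_0)-p|^2 .
\]
The right-hand side tends to zero as $k\to\infty$, so Proposition~\ref{prop:friction} gives $p=0$.
\end{proof}

\section{Rate of convergence}\label{sec:rate}

In this section \eqref{K2} holds, $\T$ is $\Lambda$-Lipschitz, and $A=\T^{-1}$. We let $\rho$ be a local solution and $Y$ a process with laws $\rho_t$ and $\dot Y_t=-\T(Y_t)g_{\rho_t}(Y_t)$. The map $t\mapsto A(Y_t)$ is then $C$-Lipschitz.

\subsection{Non-concentration for the local equation}\label{ssec:noncon}

\begin{lemma}\label{lem:noncon}
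\begin{enumerate}
\item[(i)] In case \textup{(b)} of Theorem~\ref{thm:rate}, $\rho_t(B_r(x))\le Cr/(a\tau)$ for all $t\le T$, $x\in\Rd$ and $r>0$.
\item[(ii)] In case \textup{(c)}, $|Y_t-Y_t'|\ge c\,|Y_0-Y_0'|$ almost surely.
\item[(iii)] If $a>0$, then for every local solution and every $0<\theta\le1/e$,
\[
a\int_0^T\PP\bigl(0<|Y_t-Y'_t|<\theta\bigr)\dd t\le C\,\theta|\log\theta| .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z=Y-Y'$ and $N=(Z\cdot A(Y)Z)^{1/2}$, which is comparable to $|Z|$. We have $\dot N=0$ a.e.\ on $\{Z=0\}$. Since $g$ is bounded and $A(Y)\T(Y')=\Id+O(|Z|)$,
\begin{equation}\label{Ndot}
\bigl|N\dot N+Z\cdot(g(Y)-g(Y'))\bigr|\le C|Z|^2\qquad\text{for a.e. }t.
\end{equation}
For $y,y',z\in\Rd$,
\[
(y-y')\cdot\bigl(\n(y-z)-\n(y'-z)\bigr)=\bigl(|y-z|+|y'-z|\bigr)\bigl(1-\n(y-z)\cdot\n(y'-z)\bigr)\ge0 .
\]
In case (c), this and \eqref{Ndot} give $\dot N\ge-CN$, which proves (ii).

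Now let $a>0$, and consider the lens
\[
\Omega(y,y')=\{z:\max\{|z-y|,|z-y'|\}\le|y-y'|\}.
\]
For $z\in\Omega(y,y')$ we have $\n(y-z)\cdot\n(y'-z)\le1/2$, so the expression above is at least $|y-y'|/2$. With \eqref{Ndot} and the semiconvexity of $K_0$, this yields
\begin{equation}\label{lens}
\dot N\le CN-c\,a\,\rho_t\bigl(\Omega(Y,Y')\bigr)\one_{\{Y\ne Y'\}} .
\end{equation}

\emph{Proof of} (i). Take $Y$ on $[0,T+\tau]$. Fix $t\le T$, let $\mathcal A=\{Y_t\in B_r(x)\}$ and $m=\PP(\mathcal A)$, and put $\Phi(s)=\E[N_s\one_{\mathcal A\cap\mathcal A'}]$. Then $\Phi(t)\le Crm^2$. Among any three points, one lies in the lens of the other two. With a third independent copy $Y''$, exchangeability therefore gives
\[
\E\bigl[\rho_s(\Omega(Y_s,Y'_s))\one_{\mathcal A\cap\mathcal A'}\bigr]\ge\PP\bigl(\mathcal A\cap\mathcal A'\cap\mathcal A''\cap\{Y''_s\in\Omega(Y_s,Y'_s)\}\bigr)\ge\frac{m^3}3 .
\]
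Since $\rho_s$ has no atoms, $Y_s\ne Y'_s$ almost surely, and \eqref{lens} gives $\dot\Phi\le C\Phi-cam^3$. As $\Phi(t+\tau)\ge0$, we obtain $am^3\tau\le Crm^2$.

\emph{Proof of} (iii). Let $\psi(z)=\exp\bigl(-((Y-z)\cdot A(Y)(Y-z))^{1/2}/\theta\bigr)\le1$, so that $\psi(Y')=e^{-N/\theta}$. Define the local masses and the local entropy
\[
\Psi=\E'\psi(Y'),\qquad\Psi^\circ=\E'\bigl[\psi(Y')\one_{\{Y'\neq Y\}}\bigr],\qquad \mathcal H(t)=-\E\log(\Psi+\theta).
\]
Then $\Psi=\Psi^\circ+\rho_t(\{Y\})$ and $-\log2\le\mathcal H\le|\log\theta|$.

We partition $\Rd\setminus\{Y\}$ into $n_d$ cones $\Gamma_i$ with vertex $Y$, such that any two directions in the same cone form an angle of at most $\pi/3$. If $y',z\in\Gamma_i$ and $|z-Y|\le|y'-Y|$, then $z\in\Omega(Y,y')$. The point $Y$ itself also lies in $\Omega(Y,y')$. Since $\psi\le1$,
\begin{align*}
\E'\bigl[\psi(Y')\rho_t(\Omega(Y,Y'))\one_{\{Y'\ne Y\}}\bigr]
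&\ge\rho_t(\{Y\})\Psi^\circ+\frac12\sum_i\Bigl(\int_{\Gamma_i}\psi\dd\rho_t\Bigr)^2\\
&\ge\frac{\Psi^\circ\Psi}{2n_d}\ge\frac{(\Psi^\circ-\theta)(\Psi+\theta)}{2n_d}.
\end{align*}
Moreover, $se^{-s}\le|\log\theta|(e^{-s}+\theta)$ for $s\ge0$, as one sees by comparing $s$ with $|\log\theta|\ge1$. So \eqref{lens} gives
\[
\dot{\mathcal H}=\E\,\frac{\E'[e^{-N/\theta}\dot N]}{\theta(\Psi+\theta)}\le C|\log\theta|-\frac{ca}\theta\,\bigl(\E\Psi^\circ-\theta\bigr).
\]
Integrating in time, we find $a\int_0^T\E\Psi^\circ\dd t\le C\theta|\log\theta|$. Finally, $\E\Psi^\circ\ge c\,\PP(0<|Z|<\theta)$.
\end{proof}

\subsection{Coupling estimate}
We treat both theorems together. In Theorem~\ref{thm:rate} we put $\theta=0$, $\nabla k_0=\n$ and $Q=q^\eps_{\rho^\eps_t}$. In Theorem~\ref{thm:reg} we put $Q=\eps/\theta$. In the latter case the graph kernel is $C^1$ and has modulus $\omega(r)+ar/\theta$, because $\nabla k_\theta(z)=z/\max\{|z|,\theta\}$ is $1/\theta$-Lipschitz. In both cases
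\[
g^\eps=a\nabla k_\theta*\rho^\eps_t+(\nabla_1K_0)*\rho^\eps_t,
\]
and Lemma~\ref{lem:cons} gives
\begin{equation}\label{drift2}
|b^\eps+\T g^\eps|\le C\bigl(\delta_\eps+\omega(\eps)+|a|Q\bigr)\qquad\text{on }V^\eps.
\end{equation}

Let $X$ be as in \eqref{X}. We couple $X$ and $Y$ so that $(X_0,Y_0)$ is optimal for $W_2(\rho^\eps_0,\rho_0)$ and the two paths are conditionally independent given $X_0$. Then $\mathsf M$ remains a martingale when the whole path $Y$ is added to the filtration at time zero. Set
\begin{gather*}
U=X-Y,\qquad D(t)=\E[U_t\cdot A(Y_t)U_t],\\
S(t)=\E\bigl[(U_t-U_t')\cdot\bigl(\nabla k_\theta(X_t-X'_t)-\n(Y_t-Y'_t)\bigr)\bigr],
\end{gather*}
where $(X',Y')$ is an independent copy of the pair $(X,Y)$. Note that $D$ is comparable to $\E|U|^2$, and $\E|U_t|^2\ge W_2^2(\rho^\eps_t,\rho_t)$.

\begin{lemma}\label{lem:gron}
For $t\in[0,T]$,
\[
D(t)\le C\,\Xi_\eps^2+\int_0^t\Bigl(CD-aS+C|a|\,\E\bigl[|U|Q(X)\bigr]\Bigr)\dd s .
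\]
\end{lemma}

\begin{proof}
It\^o's formula, \eqref{X} and the Lipschitz bound on $t\mapsto A(Y_t)$ give
\[
D(t)\le D(0)+C\eps+\int_0^t\Bigl(CD+2\,\E\bigl[A(Y)U\cdot\bigl(b^\eps(X)+\T(Y)g(Y)\bigr)\bigr]\Bigr)\dd s .
\]
Since $A(Y)\T(X)=\Id+O(|U|)$ and $g^\eps$ is bounded, the last expectation is at most
\[
-\E\bigl[U\cdot(g^\eps(X)-g(Y))\bigr]+CD+C\,\E\bigl[|U|\,|b^\eps+\T g^\eps|(X)\bigr].
\]
Exchanging the two copies and using the symmetry and semiconvexity of $K_0$, we get
\begin{align*}
2\,\E\bigl[U\cdot(g^\eps(X)-g(Y))\bigr]&=aS+\E\bigl[(U,U')\cdot(\nabla K_0(X,X')-\nabla K_0(Y,Y'))\bigr]\\
&\ge aS-2L\,\E|U|^2 .
\end{align*}
If $|X|>R$, then $|U|>1$. Hence $\delta_\eps(X)\le\Delta_\eps(R)+2\Lambda|U|$. The claim now follows from \eqref{drift2} and Young's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Case (a) follows from Lemma~\ref{lem:gron} and Gronwall's inequality. In cases (b) and (c), Lemma~\ref{lem:noncon} shows that, for each $t\le T$ and almost surely,
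\begin{equation}\label{morrey}
\PP'(|Y_t-Y'_t|\le r)\le Mr\qquad\text{for all }r>0,
\end{equation}
with $M=C/(a\tau)$ and $M=CM_0$, respectively. Let $\bar U=\max\{|U|,|U'|\}$. By symmetry and \eqref{morrey},
\begin{equation}\label{near}
\E\bigl[\bar U\one_{\{|Y-Y'|\le4\bar U\}}\bigr]\le2\,\E\bigl[|U|\one_{\{|Y-Y'|\le4|U|\}}\bigr]\le8M\,\E|U|^2 .
\end{equation}
If $|Y-Y'|>4\bar U$, then $|X-X'|\ge|Y-Y'|/2$. Furthermore,
\[
\E'\min\Bigl\{1,\frac{2\eps}{|Y-Y'|}\Bigr\}\le\int_0^1\min\Bigl\{1,\frac{2M\eps}s\Bigr\}\dd s\le\sqrt{8M\eps}.
\]
Since $Q(X)=\E'\min\{1,\eps/|X-X'|\}$, we conclude that
\[
\E\bigl[|U|Q(X)\bigr]\le\sqrt{8M\eps}\;\E|U|+8M\,\E|U|^2\le C(\eps+MD).
\]

It remains to bound $-aS$. In case (b), $S\ge0$ because $\n$ is monotone. In case (c) with $d\ge2$, we use $|\n(x)-\n(y)|\le2|x-y|/|y|$ and Lemma~\ref{lem:noncon}(ii):
\[
S\le2\,\E\frac{|U-U'|^2}{|Y-Y'|}\le8\,\E\Bigl[|U|^2\,\E'\frac1{|Y-Y'|}\Bigr]\le CM_0D .
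\]
If $d=1$, then $\n(X-X')=\n(Y-Y')$ whenever $|Y-Y'|>2\bar U$, so \eqref{near} gives $S\le CM_0D$ again. In all cases, Lemma~\ref{lem:gron} and Gronwall's inequality prove \eqref{rate}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
If $y=0$ or $|y|\ge\theta$, then $\n(y)=\nabla k_\theta(y)$, and convexity gives $(x-y)\cdot(\nabla k_\theta(x)-\n(y))\ge0$. For any $y$, since $|\nabla k_\theta|\le1$,
\[
(x-y)\cdot(\nabla k_\theta(x)-\n(y))\ge\frac{|x|^2}{\max\{|x|,\theta\}}-|x|\ge-\frac\theta4 .
\]
Thus $-S\le\frac\theta4\PP(0<|Y-Y'|<\theta)$. By Lemma~\ref{lem:noncon}(iii), $-a\int_0^tS\dd s\le C\theta^2|\log\theta|$ for all $t\le T$. Also $\E[|U|Q]\le CD+\eps^2/\theta^2$. We conclude with Lemma~\ref{lem:gron} and Gronwall's inequality.
\end{proof}

\subsection{Optimality}
Let $\mu^\eps$ be the Lebesgue measure, let $\T=\Id$, and let
\[
\eta^\eps(x,y)=\gamma_d\,\eps^{-d-2}\one_{\{\eps/2\le|x-y|\le\eps\}},
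\]
where $\gamma_d$ is chosen so that $\Delta_\eps(\infty)=0$. These graphs belong to the class of~\cite{EHS}.

\begin{proposition}\label{prop:optimal}
None of the terms $\sqrt\eps$, $\Delta_\eps$ and $\omega(\eps)$ in \eqref{rate} can be replaced by a term of smaller order. More precisely, there are solutions with $\rho^\eps_0=\rho_0$ as follows.
\begin{enumerate}
\item[(i)] Let $K(x,y)=-f\cdot(x+y)$ with $|f|=1$, and multiply $\eta^\eps$ by $1+\Delta$ with $\Delta\in[0,1]$, so that $\Delta_\eps(\infty)=\Delta$. Then $W_2^2(\rho^\eps_t,\rho_t)\ge c\,t\eps+t^2\Delta^2$.
\item[(ii)] For every concave modulus $\omega\le1$, $\omega\not\equiv0$, there is a convex kernel that is independent of $\eps$, satisfies \eqref{K1} with $a=0$ and \eqref{K2} with a multiple of $\omega$, and for which
\[
W_2(\rho^\eps_t,\rho_t)\ge\tfrac14\bigl(1-e^{-t/\sqrt2}\bigr)\,\omega(\eps).
\]
\end{enumerate}
\end{proposition}

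\begin{proof}
(i) Let $\rho_t=\delta_{tf}$. Since $u_\rho=(f\cdot w)_+$, the graph solution starting from $\delta_0$ is the law of a compound Poisson process. Its mean is $(1+\Delta)tf$, and its variance is $t\int|w|^2(f\cdot w)_+\dd\kappa^\eps_0\ge c\,t\eps$.

(ii) Let $k(z)=\int_0^{|z|}\omega(r)\dd r$ and $P(x)=\sqrt{1+|x|^2}$, and put
\[
K(x,y)=k(x-y)+P(x)+P(y).
\]
This kernel is convex, Lipschitz and $C^1$. If $|z|\ge|\bar z|>0$ and $r=|z-\bar z|$, then concavity gives
\[
|\nabla k(z)-\nabla k(\bar z)|\le\omega(r)+\omega(|\bar z|)\min\{2,r/|\bar z|\}\le3\omega(r).
\]
The gradient of $P$ has modulus $2\min\{r,1\}\le2\omega(r)/\omega(1)$. So \eqref{K2} holds with a multiple of $\omega$.

Choose $x_0$ with $|x_0|=\omega(\eps)/4$. For $\eps/2\le|w|\le\eps$, concavity gives $k(w)\ge|w|\omega(|w|)/2\ge|w||x_0|$, and convexity gives $P(x_0+w)-P(x_0)\ge-|x_0||w|$. Hence $u_{\delta_{x_0}}(x_0,w)=0$ on all edges, and $\rho^\eps_t=\delta_{x_0}$ is a graph solution. The local solution is $\delta_{x(t)}$ with $\dot x=-\nabla P(x)$ and $x(0)=x_0$. It satisfies $|x(t)|\le e^{-t/\sqrt2}|x_0|$, which proves the bound.
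\end{proof}

\end{document}
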